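\documentclass[11pt,reqno]{article}
\usepackage{latexsym,amsmath,amssymb,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newcommand{\qed}{ $\Box$}
\newcommand{\pf}{\noindent {\sl Proof}. \ }
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}
\title{Necessary and sufficient conditions for uniformity of estimates and solvability of the conductivity equation with several complex coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the conductivity equation in a medium of $N$ phases with complex conductivities. The phases may touch and may be nested. We first show that the $H^1$-estimate is uniform in all contrasts if and only if every union of phases has an extension property for gradients. In that case, if the conductivities lie in a sector of opening $\pi-\delta$, the constant is $O(\delta^{-\lfloor N/2\rfloor})$. This exponent is optimal, and the solution is a Lipschitz function of the ratios of the conductivities on the Riemann sphere. We then show that a polyhedral medium, in any dimension, has this property exactly when its junctions of codimension two are at most triple. For separated inclusions we obtain estimates with absolute constants whenever a circle separates the conductivities from the resonances of the problem with equal conductivities. We finally prove that conductivities $k_1,\dots,k_M$ give a well-posed problem for every configuration of separated inclusions if and only if $-1$ is not a non-negative linear combination of them.
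\end{abstract}

\noindent{\footnotesize {\bf AMS subject classifications}. 35J25 (primary), 35B45, 47A10 (secondary)}

\noindent{\footnotesize {\bf Key words}. Complex conductivity, high contrast, uniformity, extension property, triple junction, Neumann-Poincar\'e operator}

\section{Introduction}

Let $\Omega$ be a bounded Lipschitz domain in $\R^d$ ($d\ge2$), divided up to a null set into $N=M+1\ge 2$ disjoint measurable sets $D_0,\dots,D_M$ of positive measure, which we call phases. For non-zero complex numbers $k=(k_0,\dots,k_M)$ put
$$
\gamma_k=\sum_{j=0}^M k_j\chi(D_j),
$$
where $\chi$ denotes the characteristic function. Given $F\in L^2(\Omega;\C^d)$ we look for $u\in H^1(\Omega)$ such that
\begin{equation}\label{eq}
\int_\Omega \gamma_k(\nabla u-F)\cdot\nabla\bar v\,dx=0\quad\mbox{for all } v\in H^1(\Omega).
\end{equation}
We call $k$ {\it regular} if \eqref{eq} has, for every $F$, a solution which is unique up to a constant. We then write $\nabla u=P_kF$. The question is how the operator $P_k$ depends on $k$.

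This contains the Neumann problem
\begin{equation}\label{NBP}
\nabla\cdot(\gamma_k\nabla u)=0\ \mbox{ in }\Omega,\qquad \p_\nu u|_{\p\Omega}=g,\qquad \int_{\p\Omega}u\,d\sigma=0,
\end{equation}
with $g\in H^{-1/2}(\p\Omega)$ of mean zero. Indeed, suppose that $k_0=1$ and that $D_0$ contains a Lipschitz domain $\Omega'$ which includes all points of $\Omega$ near $\p\Omega$. Let $w$ be harmonic in $\Omega'$ with Neumann data $g$ on $\p\Omega$ and $0$ on the rest of $\p\Omega'$. Then \eqref{NBP} is \eqref{eq} with $F=\chi(\Omega')\nabla w$, so its solution $u_k$ satisfies
\begin{equation}\label{transfer}
\|u_k\|_{H^1}\le C\|P_k\|\,\|g\|_{H^{-1/2}},\qquad
\|u_k-u_s\|_{H^1}\le C\|P_k-P_s\|\,\|g\|_{H^{-1/2}},
\end{equation}
where $C$ depends only on $\Omega$ and $\Omega'$.

Estimates for \eqref{NBP} which are uniform in a real conductivity were obtained by Nguyen and Vogelius \cite{NV}. Kang, Kim, Lee, Shin and Yu \cite{KKLSY} treated complex conductivities, for Lipschitz inclusions $D_1,\dots,D_M$ with disjoint closures. For $M=1$ they proved uniform and Lipschitz estimates away from a negative interval. For $M>1$ they proved such estimates when all $k_j$ lie in a sector $0\le\arg k_j\le\pi-\delta$ \cite[Theorems 6.5 and 6.7]{KKLSY}. The constants there come from compactness and an induction on $M$, and the problem of finding the right solvability condition for different conductivities was left open.

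In this paper we replace these sufficient conditions, on the geometry and on $k$, by necessary and sufficient ones. For $0<\delta\le1$ let
\begin{equation}\label{sector}
S_\delta:=\{k:\ \mbox{there is $\omega$ with $|\omega|=1$ and } \Re(\omega k_j)\ge\delta|k_j|>0\mbox{ for all }j\}.
\end{equation}
So the $k_j$ lie in a sector of opening $\pi-2\arcsin\delta$, and their moduli are arbitrary. We first prove (Theorem \ref{thm:main}) that $P_k$ is bounded uniformly on $S_\delta$ if and only if gradients can be extended from every union of phases, and that then
\begin{equation}\label{mainest}
\|P_k\|\le C\delta^{-\lfloor N/2\rfloor},\qquad k\in S_\delta .
\end{equation}
No regularity or separation of the phases is assumed. The exponent is optimal for every $N$ and $d$, even for \eqref{NBP}. The estimate persists in a neighborhood of $S_\delta$, with Lipschitz dependence on the ratios $k_i/k_j$ (Theorem \ref{thm:lip}). For polyhedral phases we decide the extension condition: it holds if and only if at most three sectors meet along each face of codimension two, the exterior of $\Omega$ counting as one (Theorem \ref{thm:poly}). The uniform estimate then holds in $W^{1,p}$ for some $p>2$ as well (Theorem \ref{thm:Lp}).

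For the separated inclusions of \cite{KKLSY} we prove more. Let $\Sigma$ be the set of $\kappa\neq0$ for which $(1,\kappa,\dots,\kappa)$ is not regular. If $k_1,\dots,k_M$ lie in a disk of the Riemann sphere at chordal distance $\eta>0$ from $\Sigma$, then $\|P_k\|\le1+2/\eta$ (Theorem \ref{thm:disk}). The number and the shapes of the inclusions enter only through $\Sigma$. Finally, $(1,k_1,\dots,k_M)$ is regular for all domains and all separated inclusions if and only if
\begin{equation}\label{cone}
-1\notin\{t_1k_1+\dots+t_Mk_M:\ t_j\ge0\}
\end{equation}
(Theorem \ref{thm:cone}). These results contain the uniform and Lipschitz $H^1$-estimates of \cite{KKLSY}. We do not discuss the small-volume expansion considered there.

Our method is to view $P_k$ as a weighted projection. In finite dimensions such projections are always bounded uniformly in positive diagonal weights, by a theorem of Stewart \cite{St} and Todd \cite{To}. Bobrovnikova and Vavasis \cite{BV} extended this to weights in a sector, and Vavasis \cite{Va} applied the real case to finite elements on a fixed mesh. For positive weights which are diagonal in an orthonormal basis of a Hilbert space, uniform boundedness was characterized by an angle condition in \cite{ACRS}; our extension condition is the counterpart of it. Grouping the weights by size is the idea behind layered least squares \cite{VY}. Here every phase is an infinite-dimensional block, and we need the exact dependence on $\delta$. The description of composites by projections, and solvability when the $k_j$ lie in an open half-plane, are classical \cite{GP,Mi}. Separation of spectra by a circle goes back to Wielandt's work on sums of normal matrices \cite{Wi}.

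Let us mention other related work. Caloz, Dauge and P\'eron \cite{CDP} proved uniform piecewise $H^{3/2}$-estimates for two phases with a Lipschitz interface and a large complex ratio, and noted that those fail for a checkerboard. For many separated inclusions of one conductivity, well-posedness near $0$ and $\infty$ is due to Bruno \cite{Br}; see also \cite{BDT}. Pointwise estimates for two disks with different positive conductivities are in \cite{JK,DY}. Cohen, Dahmen, Dolbeault and Somacal \cite{CDDS} treat several positive conductivities of arbitrary contrast; their quantitative estimates assume disjoint inclusions. Our junction condition is a codimension two form of quasi-monotonicity, which was introduced for domain decomposition in \cite{DSW} and used for planar regularity with positive coefficients in \cite{Pe}.

Section \ref{sec:tri} puts the equation into a triangular form. Section \ref{sec:bvp} contains the uniform and Lipschitz estimates for general phases. Polyhedral media are treated in section \ref{sec:poly}, and separated inclusions in section \ref{sec:multi}.

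\section{The extension property and a triangular form}\label{sec:tri}

We write $\la\ ,\ \ra$ and $\|\cdot\|$ for the inner product and the norm of $L^2=L^2(\Omega;\C^d)$. Let $\Hc=\nabla H^1(\Omega)$, which is a closed subspace of $L^2$, and let $P$ be the orthogonal projection onto it. Multiplication by $\chi(A)$ is denoted by $Q_A$, and $Q_j=Q_{D_j}$. Equation \eqref{eq} reads $P\gamma_k(\nabla u-F)=0$. So $k$ is regular if and only if $A_k:=P\gamma_k|_{\Hc}$ is invertible, and then
$$
P_k=A_k^{-1}P\gamma_k .
$$
This is a projection onto $\Hc$, and hence $\|P_k\|\ge1$. Every $k\in S_\delta$ is regular by the Lax-Milgram lemma.

We say that $A\subset\Omega$ has the {\it extension property} with constant $E\ge1$ if for each $x\in\Hc$ there is $x'\in\Hc$ such that
\begin{equation}\label{ext}
Q_Ax'=Q_Ax,\qquad \|x'\|\le E\|Q_Ax\|.
\end{equation}
Equivalently, $Q_A\Hc$ is closed. A finite union of Lipschitz domains with disjoint closures has this property: subtract from the potential its mean on each component, and use the Poincar\'e inequality and Stein's extension operator.

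For the rest of this section we assume that every union of phases satisfies \eqref{ext}, and $C$ denotes constants depending only on $N$ and $E$. Fix $k$, put $\kappa_j=|k_j|$, and renumber the phases so that $\kappa_0\ge\dots\ge\kappa_M$. Let
$$
\Hc_j:=\{x\in\Hc:\ x=0\mbox{ on }D_0\cup\dots\cup D_{j-1}\},\qquad W_j:=\Hc_j\ominus\Hc_{j+1}.
$$
Then $\Hc=W_0\oplus\dots\oplus W_M$. The orthogonal projection $\Pi_j$ of $L^2$ onto $W_j$ satisfies $\Pi_jQ_l=Q_l\Pi_j=0$ for $l<j$.

\begin{lemma}\label{lem:abel}
We have $\Pi_jQ_j\Pi_j\ge E^{-2}$ on $W_j$, and
\begin{equation}\label{abel}
\sum_j\kappa_j\|\Pi_jx\|^2\le E^2\sum_j\kappa_j\|Q_jx\|^2,\qquad x\in\Hc.
\end{equation}
\end{lemma}
\pf By \eqref{ext} for $A=D_0\cup\dots\cup D_j$,
$$
\sum_{i\le j}\|\Pi_ix\|^2=\dist(x,\Hc_{j+1})^2\le E^2\sum_{i\le j}\|Q_ix\|^2 .
$$
For $x\in W_j$ this is the first assertion. Multiplying by $\kappa_j-\kappa_{j+1}$, with $\kappa_N=0$, and summing over $j$ gives the second. \qed

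\medskip
For any tuple $s$ of non-zero numbers, ordered or not, define
\begin{equation}\label{T}
T_s:=\sum_j s_j^{-1}\Pi_j\gamma_s=\sum_{j\le l}\frac{s_l}{s_j}\,\Pi_jQ_l,\qquad B_s:=T_s|_{\Hc}.
\end{equation}
Since $P\gamma_s=(\sum_js_j\Pi_j)T_s$, the tuple $s$ is regular if and only if $B_s$ is invertible, and then $P_s=B_s^{-1}T_s$. For $s=k$ all ratios in \eqref{T} have modulus at most one, so $\|T_k\|\le N$.

We shall use the following consequence of back substitution. A block triangular operator with at most $N$ rows, with blocks of norm at most $1$ and diagonal blocks $\ge E^{-2}$, has an inverse of norm at most $C$.

\begin{lemma}\label{lem:BP}
If $k$ is regular, then $\|B_k^{-1}\|\le C\|P_k\|$.
\end{lemma}
\pf Let $U=\sum_lQ_l\Pi_l$. The operator $T_kU=\sum_{j\le l}(k_l/k_j)\Pi_jQ_l\Pi_l$ on $\Hc$ is triangular as above, by Lemma \ref{lem:abel}. It remains to note that $B_k^{-1}=P_kU(T_kU)^{-1}$. \qed

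\begin{lemma}\label{lem:runs}
There is $R=R(N,E)>1$ with the following property. Cut the sequence $0,\dots,M$ into runs, cutting between $j$ and $j+1$ whenever $\kappa_j\ge R\kappa_{j+1}$. Let $m$ be the number of runs with at least two elements. If $k\in S_\delta$, then
$$
\|B_k^{-1}\|\le C\delta^{-m}.
$$
If $m=0$, then $k$ is regular and $\|B_k^{-1}\|\le C$, whatever the arguments of the $k_j$.
\end{lemma}
\pf Let $J_1,\dots,J_m$ be the runs with at least two elements, in increasing order, and let $J_0$ be the set of the remaining indices. Put $\Pi^a=\sum_{j\in J_a}\Pi_j$, and let $B^0$ be the compression of $B_k$ to the range of $\Pi^0$. The blocks of $B_k$ are
$$
\Pi_iB_k\Pi_j=\Pi_i\Big(\sum_{l\ge\max(i,j)}\frac{k_l}{k_i}Q_l\Big)\Pi_j ,
$$
and $\kappa_l\le\kappa_i/R$ if $i\in J_0$ and $l>i$. So $B^0$ is within $N^2/R$ of a lower triangular operator with diagonal blocks $\Pi_iQ_i\Pi_i$ and all blocks of norm at most $1$. We fix $R$ so large that $\|(B^0)^{-1}\|\le C$. This settles the case $m=0$.

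Now let $k\in S_\delta$ and $B_kx=y$. Fix $1\le a\le m$ and put
$$
x'=\sum_{1\le b<a}\Pi^bx,\qquad w=(B^0)^{-1}\Pi^0(y-B_kx'),\qquad z=x-x'-w,\qquad f=B_kz .
$$
Then $\|f\|\le C(\|y\|+\|x'\|)$ and $\Pi^0f=0$. Also $\Pi^bz=0$ for $1\le b<a$, and $\Pi^az=\Pi^ax$. Therefore only the indices $j\in J_a\cup\dots\cup J_m$ contribute to the sum
$$
\la\gamma_kz,z\ra=\sum_jk_j\la\Pi_jf,\Pi_jz\ra .
$$
For those indices $\kappa_j\le\kappa:=\max_{i\in J_a}\kappa_i$. Let $Z^2=\sum_j\kappa_j\|\Pi_jz\|^2$. From \eqref{abel}, \eqref{sector} and the Cauchy-Schwarz inequality we obtain
$$
\delta E^{-2}Z^2\le|\la\gamma_kz,z\ra|\le\kappa^{1/2}\|f\|\,Z .
$$
Since $\kappa_j\ge R^{-N}\kappa$ for $j\in J_a$, we have $Z^2\ge R^{-N}\kappa\|\Pi^ax\|^2$. Thus
$$
\|\Pi^ax\|\le C\delta^{-1}\Big(\|y\|+\sum_{1\le b<a}\|\Pi^bx\|\Big).
$$
By induction $\|\Pi^ax\|\le C\delta^{-a}\|y\|$. The remaining component is estimated from the identity $\Pi^0x=(B^0)^{-1}\Pi^0\big(y-B_k(x-\Pi^0x)\big)$. \qed

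\section{Boundary value problem}\label{sec:bvp}

\subsection{Uniformity of estimates}

The following is the main theorem of this paper.

\begin{theorem}\label{thm:main}
For measurable phases $D_0,\dots,D_M$ the following are equivalent.
\begin{itemize}
\item[{\rm(a)}] Every union of phases has the extension property.
\item[{\rm(b)}] There is $C$ such that $\|P_k\|\le C\delta^{-\lfloor N/2\rfloor}$ for all $0<\delta\le1$ and $k\in S_\delta$.
\item[{\rm(c)}] There is $K$ such that $\|P_k\|\le K$ for all positive $k$ taking at most two values.
\end{itemize}
The constant in {\rm(b)} depends only on $N$ and the extension constant $E$, and {\rm(c)} gives {\rm(a)} with $E=2K$.
\end{theorem}
\pf In Lemma \ref{lem:runs} we have $m\le\lfloor N/2\rfloor$, and $\|P_k\|\le N\|B_k^{-1}\|$. So (a) implies (b). Taking $\delta=1$ we see that (b) implies (c).

Assume (c), and let $A$ be a union of phases. The operator $X=PQ_A|_{\Hc}$ is self-adjoint and $0\le X\le I$. Let $t>0$ be in its spectrum, and take $\gamma_k=1$ on $A$ and $\gamma_k=t$ elsewhere. Then $P_kQ_A=(X+t(I-X))^{-1}PQ_A$, so that
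$$
K^2\ge\|(P_kQ_A)(P_kQ_A)^*\|=\|X(X+t(I-X))^{-2}\|\ge\frac1{4t}.
$$
Hence $X\ge(2K)^{-2}$ on $\Hc\ominus\ker X$. Since $\la Xx,x\ra=\|Q_Ax\|^2$, the projection $x'$ of $x$ onto this subspace satisfies \eqref{ext} with $E=2K$. \qed

\medskip
The next example shows that the exponent cannot be lowered for any $N$ or $d$, even for \eqref{NBP}. Each of $\lfloor N/2\rfloor$ pairs of shells amplifies the field which it passes inward.

\begin{example}\rm
Let $\Omega$ be the unit ball and $t=\log|x|$. Let $D_j=\{-j-1<t<-j\}$ for $j<M$, and $D_M=\{t<-M\}$. Then (a) holds. A function $u=\varphi(t)x_1/|x|$ solves the conductivity equation if
$$
\varphi''+(d-2)\varphi'=(d-1)\varphi
$$
in each phase, $\varphi$ and $\gamma_k\varphi'$ are continuous, and $\varphi=e^{t+M}$ in $D_M$. Across a shell the vector $(\varphi,\varphi')^T$ is multiplied by $G=\exp\left(\begin{smallmatrix}0&1\\d-1&2-d\end{smallmatrix}\right)$, which has positive entries. Let $m=\lfloor N/2\rfloor$ and
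$$
k_{2a}=\epsilon^a,\qquad k_{2a+1}=\epsilon^as_a\qquad(0\le a<m),
$$
with $k_{2m}=\epsilon^m$ if $N$ is odd.

In passing from $D_{2a+2}$ to $D_{2a+1}$ the derivative $\varphi'$ is multiplied by $\epsilon/s_a$. Put $v_a=G(1,0)^T$, except that $v_a=(1,1)^T$ if $2a+1=M$. Define $(p_a(s),q_a(s))^T=G\operatorname{diag}(1,s)v_a$. Then
$$
\lim_{\epsilon\to0}\varphi'(0)=q_0(s_0)\prod_{a=1}^{m-1}p_a(s_a).
$$
Each factor is an affine function with positive coefficients, so it has a negative root $s_a^*$. Take $s_a=s_a^*e^{-2i\arcsin\delta}$. Then $k\in S_\delta$ and $|s_a-s_a^*|=2\delta|s_a^*|$. So $g=\varphi'(0)x_1$ has norm at most $C\delta^m$ for small $\epsilon$, while $\nabla u$ is a fixed non-zero vector in $D_M$. Hence $\|\nabla u\|\ge c\,\delta^{-m}\|g\|_{H^{-1/2}}$.
\end{example}

\subsection{Lipschitz continuity with respect to the ratios}

Let
$$
[z,w]:=\frac{|z-w|}{\sqrt{(1+|z|^2)(1+|w|^2)}},\qquad \rho(k,s):=\max_{i,j}\Big[\frac{k_i}{k_j},\frac{s_i}{s_j}\Big].
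$$
The first quantity is the chordal distance on the Riemann sphere. The next theorem involves no sector condition.

\begin{theorem}\label{thm:lip}
Assume {\rm(a)}. There are $c,C>0$, depending only on $N$ and $E$, such that
\begin{equation}\label{lip}
\|P_k-P_s\|\le C\rho(k,s)\|P_k\|\,\|P_s\|
\end{equation}
for all regular $k$ and $s$. If $k$ is regular and $\rho(k,s)\le c/\|P_k\|$, then $s$ is regular and $\|P_s\|\le2\|P_k\|$.
\end{theorem}
\pf Write $\rho=\rho(k,s)$. Since $\|P_k\|,\|P_s\|\ge1$, we may assume $\rho\le1/4$. Order the phases according to $k$. If $|z|\le1$ and $[z,w]\le1/4$, then $|z-w|\le\sqrt2\,[z,w](2+|z-w|)$, and so $|z-w|\le5[z,w]$. Hence $\|T_k-T_s\|\le5N^2\rho$ by \eqref{T}. If $s$ is regular, then $T_s(P_s-I)=0$, and therefore
$$
B_k(P_s-P_k)=T_k(P_s-I)=(T_k-T_s)(P_s-I).
$$
With Lemma \ref{lem:BP} this gives \eqref{lip}. If $\rho\|P_k\|\le c$ and $c$ is small, then $B_s$ is invertible by Lemma \ref{lem:BP} and a Neumann series, and \eqref{lip} gives $\|P_s\|\le\|P_k\|+\frac12\|P_s\|$. \qed

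\medskip
In particular \eqref{mainest} holds within $\rho$-distance $c\,\delta^{\lfloor N/2\rfloor}$ of $S_\delta$. If the conductivities split into groups whose moduli are separated by a factor $L$, then rotating each group separately moves $k$ by at most $2/L$. So only conductivities of comparable size need to lie in a common sector.

\subsection{Dirichlet problem}

The proofs of Theorems \ref{thm:main} and \ref{thm:lip} use only that $\Hc$ is a non-zero closed subspace of $L^2$. They therefore hold for $\Hc=\nabla H^1_0(\Omega)$, with \eqref{ext} understood in that space. The solution with Dirichlet data $f\in H^1(\Omega)$ is then given by $\nabla u=(I-P_k)\nabla f$.

\section{Polyhedral media}\label{sec:poly}

\subsection{A complete characterization of uniformity}

Suppose that $\overline\Omega$ is triangulated by a finite simplicial complex and that each phase is a union of cells ($d$-simplices). We call the $(d-1)$-simplices facets and the $(d-2)$-simplices ridges. Since $\Omega$ is Lipschitz, the cells containing a ridge $\sigma$ form a chain if $\sigma\subset\p\Omega$, and a cycle otherwise. A {\it sector} at $\sigma$ is a maximal group of consecutive cells of one phase.

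\begin{lemma}\label{lem:poly}
A union $A$ of cells has the extension property if and only if, at every ridge, the cells of $A$ containing it are consecutive. In that case $x'$ in \eqref{ext} can be chosen to depend linearly on $Q_Ax$, with $\|x'\|_{L^p}\le C_p\|Q_Ax\|_{L^p}$ for $1<p<3$.
\end{lemma}
\pf {\it Sufficiency.} Let $u$ be $W^{1,p}$ on each cell of $A$, with equal traces on facets shared by two cells of $A$. We extend $u$ to a function in $W^{1,p}(\Omega)$.

We first define $u_\sigma$ on the union of the cells containing a ridge $\sigma$. If none of them is in $A$, let $u_\sigma=0$. Otherwise this union is the join of $\sigma$ with a polygonal curve $\ell$, and the cells of $A$ correspond to $\ell'$, which is $\ell$ or a subarc of it. Map each component of $\ell\setminus\ell'$ onto $\ell'$ by a piecewise linear homeomorphism of the closed arcs, fixing the endpoints shared with $\ell'$. This defines a retraction of $\ell$ onto $\ell'$. Its join $r_\sigma$ with the identity of $\sigma$ is continuous, and is an invertible affine map on each cell of a subdivision. Put $u_\sigma=u\circ r_\sigma$. This function is $W^{1,p}$ on each cell containing $\sigma$, has equal traces on the facets containing $\sigma$, and equals $u$ on those cells which are in $A$.

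Let $\lambda_q$ be the piecewise linear hat function of a vertex $q$, and set
$$
b_\sigma=\min\{\lambda_q:\ q\mbox{ is a vertex of }\sigma\},\qquad b=\sum_\sigma b_\sigma,\qquad
u^\epsilon=\sum_\sigma\frac{b_\sigma}{b+\epsilon}\,u_\sigma .
$$
The function $b_\sigma$ is Lipschitz and vanishes on every simplex not containing $\sigma$. So $u^\epsilon$ has equal traces on all interior facets, that is, $u^\epsilon\in W^{1,p}(\Omega)$. Moreover $|\nabla(b_\sigma/(b+\epsilon))|\le C/b$.

If $d=2$, then $b=1$. If $d\ge3$, then on a cell $T$ the function $b$ is at least the third smallest barycentric coordinate. Hence $1/b\le C\sum(\lambda_q^2+\lambda_{q'}^2+\lambda_{q''}^2)^{-1/2}$, where the sum is over triples of distinct vertices of $T$. Three barycentric coordinates are part of an affine coordinate system. So Hardy's inequality in $\R^3$, valid for $p<3$ and applied after extension from $T$, gives
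$$
\|w/b\|_{L^p(T)}\le C\|w\|_{W^{1,p}(T)} .
$$
Thus $\|u^\epsilon\|_{W^{1,p}(\Omega)}\le C\sum_{T\subset A}\|u\|_{W^{1,p}(T)}$. The limit as $\epsilon\to0$ is a linear extension of $u$ with the same bound.

Given $x=\nabla v$, divide the cells of $A$ into classes connected through facets, and let $u$ be $v$ minus its mean on each class. The Poincar\'e inequality holds on each class. The gradient of the extension of $u$ is the required $x'$.

{\it Necessity.} Suppose that the cells of $A$ at $\sigma$ are not consecutive. Take cylindrical coordinates $(r,\theta,z)$ with axis along $\sigma$, centered at a relatively interior point. In a small cylinder, $A$ consists of wedges $V_1,V_2,\dots$ with disjoint closed angular intervals, and there are at least two of them. Let $a(\theta)$ be smooth, equal to $1$ on $V_1$ and to $0$ on the other wedges. Let $h$ be a cut-off function supported in the cylinder and equal to $1$ near its center. Let $\zeta$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\psi=|\log r|^{1/4}$ and
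$$
u_n=h\,a(\theta)\,\psi\,\zeta(|\log r|/n)\in H^1(\Omega).
$$
The substitution $s=|\log r|$ shows that $\nabla u_n\to\chi(V_1)\nabla(h\psi)$ in $L^2(A)$, the squared error being $O(n^{-1/2})$. If $Q_A\Hc$ were closed, there would be $v\in H^1(\Omega)$ with $v=\psi+c_1$ on $V_1$ and $v=c_2$ on $V_2$ near the center. Integration over the circular arcs in $\Omega$ joining $V_1$ to $V_2$ would give
\begin{equation}\label{jump}
\|\nabla v\|^2\ge c\int_0^{r_0}|\psi+c_1-c_2|^2\,\frac{dr}r=\infty .
\end{equation}
This is a contradiction. \qed

\begin{theorem}\label{thm:poly}
For polyhedral phases, the conditions of Theorem \ref{thm:main} hold if and only if there are at most three sectors at each interior ridge and at most two at each ridge in $\p\Omega$.
\end{theorem}
\pf In a cycle of at most three sectors, or a chain of at most two, every collection of sectors is consecutive. Suppose that some ridge has more sectors. If one phase occupies two of them, let $A$ be that phase. Otherwise let $A$ be the union of the phases of the first and third sectors. In both cases the cells of $A$ are not consecutive. Now apply Lemma \ref{lem:poly}. \qed

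\medskip
Faces of codimension three or more impose no condition. For instance, two cubes in $\R^3$ may touch at a vertex, but not along an edge only. The necessity in Theorem \ref{thm:poly} refers to general sources $F$. A fourfold junction can also destroy the estimate for a single boundary datum.

\begin{example}\rm
Let $\Omega=(-3,3)^2$, $D_1=\{\,||x_1|-1|+|x_2|<1\}$, $D_0=\Omega\setminus\overline{D_1}$ and $k=(1,t)$ with $t>0$. Let $g=\pm1$ on $x_2=\pm3$, and $g=0$ on the other sides. Then $\|u_k\|_{H^1}\to\infty$ as $t\to0$.

Otherwise there is a weak limit $u\in H^1(\Omega)$, real and odd in $x_2$, with $\int_{D_0}\nabla u\cdot\nabla v=\int_{\p\Omega}gv$ for all $v\in H^1(\Omega)$. Testing with the odd extension of $\min(u,0)|_{x_2>0}$ shows that $u\ge0$ in the upper half of $D_0$, and hence $u>0$ there. Near the origin this set is a right-angled sector with zero Neumann data. By reflection and removal of the singularity at $0$, $u$ extends from it to a positive harmonic function in a disk. So $u$ tends to some $c>0$ in the upper sector and to $-c$ in the lower one. As in \eqref{jump}, this contradicts $u\in H^1(\Omega)$.
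\end{example}

\subsection{Uniform higher integrability}

We use two known facts. First, in a bounded Lipschitz domain $P$ is bounded on $L^p$ for $p$ near $2$ \cite{FMM,Mit}. The second is \v Sne\u\i berg's theorem (see \cite[Appendix]{ABES}). Let $1<p_0<2<p_1<\infty$, and suppose that an operator has norm at most $K$ on $L^{p_0}$ and $L^{p_1}$, and has an inverse of norm at most $K$ on $L^2$. Then the inverse has norm at most $C$ on $L^p$ for $|p-2|<\epsilon$, where $C$ and $\epsilon$ depend only on $p_0$, $p_1$ and $K$.

\begin{theorem}\label{thm:Lp}
Suppose that the phases satisfy the condition of Theorem \ref{thm:poly}, or that $D_1,\dots,D_M$ are Lipschitz domains with disjoint closures in $\Omega$. For each $K$ there are $p>2$ and $C$ such that
$$
\|P_kF\|_{L^p}\le C\|F\|_{L^p}
$$
for all regular $k$ with $\|P_k\|\le K$. In particular, such an estimate holds uniformly on each $S_\delta$. For $d=2$ it is a uniform H\"older estimate for $u$.
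\end{theorem}
\pf Order the phases as in section \ref{sec:tri}; there are finitely many orderings. Let $\mathcal E:x\mapsto x'$ be the linear extension from $D_0\cup\dots\cup D_{j-1}$ given by Lemma \ref{lem:poly} or by Stein's operator. Then $Y=(I-\mathcal E)P$ is a projection onto $\Hc_j$ which is bounded on $L^p$ for $p$ near $2$. The orthogonal projection $O$ onto $\Hc_j$ satisfies the Kerzman-Stein identity $O(I+Y-Y^*)=Y$ \cite{KS}, because $OY=Y$ and $OY^*=O$. Since $Y-Y^*$ is skew-adjoint, $I+Y-Y^*$ is invertible on $L^2$, and hence on $L^p$ for $p$ near $2$.

So all $\Pi_j$ are bounded on $L^{p_0}$ and $L^{p_1}$ for some $p_0<2<p_1$, and by \eqref{T} so is $T_k$, uniformly in $k$. By Lemma \ref{lem:BP}, $T_kP+I-P$ has an inverse of norm at most $CK$ on $L^2$. Since $P_k=(T_kP+I-P)^{-1}T_k$, \v Sne\u\i berg's theorem completes the proof. \qed

\section{Multiple separated inclusions}\label{sec:multi}

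In this section the inclusions are {\it separated}: $D_1,\dots,D_M$ are Lipschitz domains with disjoint closures in $\Omega$, and $D_0=\Omega\setminus\overline D$ is connected, where $D=D_1\cup\dots\cup D_M$. We normalize $k_0=1$.

\subsection{Symmetrization}

The Neumann-Poincar\'e (NP) operator is usually symmetrized with the single layer potential, as in \cite{KKLSY}. In that inner product different inclusions are not orthogonal. We use the interior energy instead, in which multiplication by the conductivities is a normal operator.

Let $\Gc\subset L^2$ consist of the fields which vanish on $D_0$ and are gradients of harmonic $H^1$-functions on each $D_j$, $j\ge1$. Let $\Hc^\circ=\bigoplus_{j\ge1}\nabla H^1_0(D_j)\subset\Hc$. Then $Q_D\Hc=\Gc\oplus\Hc^\circ$. The orthogonal projections $\Pi$ and $\Pi^\circ$ onto $\Gc$ and $\Hc^\circ$ commute with $\gamma_k$, and $PQ_D=P\Pi+\Pi^\circ$. Define a self-adjoint operator on $\Gc$ by
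$$
\Gamma:=\Pi P|_{\Gc}.
$$

\begin{lemma}\label{lem:red}
The spectrum $\sigma(\Gamma)$ lies in $(0,1)$. The tuple $k$ is regular if and only if $I+\Gamma(\gamma_k-1)$ is invertible on $\Gc$, and then
\begin{equation}\label{rep}
P_k=P+P\Rc_k\Pi(I-P),\qquad \Rc_k:=(\gamma_k-1)\big(I+\Gamma(\gamma_k-1)\big)^{-1}.
\end{equation}
In particular $\Sigma=\{1-1/t:\ t\in\sigma(\Gamma)\}$ is a compact subset of $(-\infty,0)$.
\end{lemma}
\pf Let $E$ be an extension constant for $D$ and $D_0$, and let $q\in\Gc$. Pairing $q$ with its extension from $D$ gives $\|q\|\le E\|Pq\|$. Let $x'$ be the extension of $Pq$ from $D_0$. Since $D_0$ is connected, $Pq-x'\in\Hc^\circ$, which is orthogonal to $q$. So
$$
\|Pq\|^2=\la x',q\ra\le E\|Q_0Pq\|\,\|q\|\le E\|(I-P)q\|\,\|q\| .
$$
These two inequalities give $E^{-2}\le\Gamma\le1-E^{-6}$.

For $x\in\Hc$ and $e=x-F$ we have
$$
P\gamma_ke=x-PF+P(\gamma_k-1)\Pi e+(\gamma_k-1)\Pi^\circ e .
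$$
If this vanishes, then $\gamma_k\Pi^\circ e=\Pi^\circ P\gamma_ke=0$. So $q=\Pi e$ satisfies
\begin{equation}\label{xq}
x=PF-P(\gamma_k-1)q,\qquad \big(I+\Gamma(\gamma_k-1)\big)q=-\Pi(I-P)F .
\end{equation}
Conversely, if $q\in\Gc$ solves the second equation and $x$ is defined by the first, then $\Pi e=q$ and $\Pi^\circ e=0$, and hence $P\gamma_ke=0$. Thus solutions $x$ and $q$ correspond bijectively. The map $\Pi(I-P)$ is onto $\Gc$, because $I-\Gamma$ is invertible. The lemma follows. \qed

\subsection{Uniformity of estimates with absolute constants}

By a disk we mean a closed disk of the Riemann sphere. Points and half-planes are included. Distances are chordal.

\begin{theorem}\label{thm:disk}
If $k_1,\dots,k_M$ lie in a disk $\Delta$ with $\eta=\dist(\Delta,\Sigma)>0$, then $k$ is regular and
\begin{equation}\label{disk1}
\|P_k-P\|\le\|\Rc_k\|\le\frac2\eta .
\end{equation}
If also $s_1,\dots,s_M$ lie in a disk at distance $\eta'>0$ from $\Sigma$, then
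\begin{equation}\label{disk2}
\|P_k-P_s\|\le\|\Rc_k-\Rc_s\|\le\frac2{\eta\eta'}\max_j\,[k_j,s_j].
\end{equation}
\end{theorem}
\pf Represent a point $z$ of the sphere by a unit vector $(z_1,z_2)\in\C^2$ with $z=z_1/z_2$. Then $[z,w]=|z_1w_2-z_2w_1|$, and $\arcsin[z,w]$ is the geodesic distance on the sphere of diameter one. Let $(c_1,c_2)$ represent the center of $\Delta$, and let $r$ be its geodesic radius. All points of $\Sigma$ are at geodesic distance at least $r+\arcsin\eta$ from the center.

Let $(\alpha_j,\beta_j)$, $1\le j\le M$, represent any points of $\Delta$. Denote by $\alpha,\beta$ the operators on $\Gc$ which multiply by $\alpha_j,\beta_j$ on $D_j$, and put
$$
Y=\Gamma\alpha+(I-\Gamma)\beta,\qquad X=\big(\Gamma^2+(I-\Gamma)^2\big)^{1/2},\qquad S=X^{-1}\Gamma,\qquad S'=X^{-1}(I-\Gamma).
$$
In $\Gc\oplus\Gc$ consider the subspaces $\mathcal X=\{(c_1q,c_2q)\}$ and $\mathcal Y=\{(-S'q,Sq)\}$. Since $S^2+S'^2=I$,
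$$
\dist((a,b),\mathcal X)=\|c_2a-c_1b\|,\qquad \dist((a,b),\mathcal Y)=\|Sa+S'b\| .
$$
Let $\|q\|=1$ and $v=(\alpha q,\beta q)$. Then $\|v\|=1$ and $\dist(v,\mathcal X)\le\sin r$. So $v$ makes an angle at most $r$ with some unit vector of $\mathcal X$.

At a spectral value $t$ of $\Gamma$ the pair $(-S',S)$ represents $1-1/t\in\Sigma$. So by the spectral theorem every unit vector of $\mathcal Y$ makes an angle at least $r+\arcsin\eta$ with every unit vector of $\mathcal X$. The triangle inequality for angles gives $\dist(v,\mathcal Y)\ge\eta$. As $X\ge2^{-1/2}$, we conclude that
$$
\|Yq\|\ge2^{-1/2}\eta\,\|q\|,\qquad q\in\Gc.
$$
The pairs $(\alpha_j,\beta_j)$ range over a path connected set. When they are all equal, $Y$ is normal and hence invertible. By the method of continuity $Y$ is always invertible, with $\|Y^{-1}\|\le\sqrt2/\eta$.

Now take $\beta_j=(1+|k_j|^2)^{-1/2}$ and $\alpha_j=k_j\beta_j$. Then $Y=(I+\Gamma(\gamma_k-1))\beta$. So $k$ is regular and $\Rc_k=(\alpha-\beta)Y^{-1}$. Since $\|\alpha-\beta\|\le\sqrt2$, \eqref{disk1} follows from \eqref{rep}.

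The operator $\widetilde Y=\beta+(\alpha-\beta)\Gamma$ is the adjoint of the operator $Y$ belonging to $\bar k$. Since $\Sigma$ is real, $\|\widetilde Y^{-1}\|\le\sqrt2/\eta$. Also $\widetilde Y(\alpha-\beta)=(\alpha-\beta)Y$, so that $\Rc_k=\widetilde Y^{-1}(\alpha-\beta)$. Marking the operators which belong to $s$ with primes, we obtain
$$
\Rc_k-\Rc_s=\widetilde Y^{-1}\big((\alpha-\beta)Y'-\widetilde Y(\alpha'-\beta')\big)Y'^{-1}
=\widetilde Y^{-1}(\alpha\beta'-\beta\alpha')Y'^{-1}.
$$
This proves \eqref{disk2}. \qed

\medskip
A disk which meets $\Sigma$ contains a tuple which is not regular, so the theorem covers all disks for which such a statement can hold. By \eqref{disk2} the estimates extend by continuity to $k_j=0$ and $k_j=\infty$. Taking for $\Delta$ a point, we recover the single inclusion estimates of \cite{KKLSY}. Taking the half-plane $-\delta/2\le\arg z\le\pi-\delta/2$ and using \eqref{transfer}, we recover \cite[Theorem 6.7]{KKLSY}, with a maximum over $j$ in place of a sum. By the proof of Lemma \ref{lem:red}, $\eta$ is then bounded below in terms of $\delta$ and the extension constants of $D$ and $D_0$ alone, whatever $M$ is.

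The same argument applies in the free space. Let $\mathcal S$ be the single layer potential on $\p D$, normalized by $\Delta\mathcal S[\psi]=\psi\,d\sigma$. The NP operator $\mathbb K^*$ is defined by $\p_\nu\mathcal S[\psi]|_-=(-\frac12+\mathbb K^*)\psi$. It acts on the product of the mean zero spaces $H_0^{-1/2}(\p D_j)$. We give this space the equivalent norm $\|\nabla h\|_{L^2(D)}$, where $h$ is harmonic in $D$ and $\p_\nu h=\psi$. Let $\lambda(z)=\frac{z+1}{2(z-1)}$.

\begin{cor}
If $k_1,\dots,k_M\ne1$ lie in a disk at distance $\eta>0$ from $\lambda^{-1}(\sigma(\mathbb K^*))$, and $\mathbb D=\operatorname{diag}(\lambda(k_j))$, then
$$
\|(\mathbb D-\mathbb K^*)^{-1}\|\le2/\eta .
$$
\end{cor}
\pf Let now $P$ be the projection onto gradients in $L^2(\R^d;\C^d)$. Then $Pq=-\nabla\mathcal S[\nu\cdot q]$ for $q\in\Gc$. So the unitary map $q\mapsto\nu\cdot q$ turns $\Gamma$ into $\frac12-\mathbb K^*$. Since $\lambda(z)=\frac12+\frac1{z-1}$, it turns $\Rc_k$ into $(\mathbb D-\mathbb K^*)^{-1}$. The bound for $\Rc_k$ above used only that $\Gamma$ is self-adjoint and that $\Delta$ is at distance $\eta$ from $\{1-1/t:t\in\sigma(\Gamma)\}$. \qed

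\medskip
Since $(I-\mathbb D^{-1}\mathbb K^*)^{-1}=I+(\mathbb D-\mathbb K^*)^{-1}\mathbb K^*$, and likewise for the other order, this gives \cite[Theorem 6.5]{KKLSY} with the constant $1+1/\eta$ in the above norm.

\subsection{A complete characterization of solvability}

\begin{theorem}\label{thm:cone}
Let $d\ge2$ and $k_1,\dots,k_M\in\C\setminus\{0\}$. The tuple $(1,k_1,\dots,k_M)$ is regular for every bounded Lipschitz domain in $\R^d$ and every choice of $M$ separated inclusions if and only if \eqref{cone} holds. If \eqref{cone} fails and no $k_j$ is a negative number, then there are a rectangular box $\Omega$ and separated boxes $D_1,\dots,D_M$ for which \eqref{NBP} with $g=0$ has a non-zero solution.
\end{theorem}
\pf If \eqref{cone} holds, then by Farkas' lemma there is a closed half-plane, bounded by a line through $0$, which contains all $k_j$ and not $-1$. Together with $\infty$ it is a disk disjoint from $(-\infty,0)$, and Theorem \ref{thm:disk} applies. We now assume that \eqref{cone} fails.

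Suppose first that $k_1<0$. We use the well-known oscillating singularity at a corner (see \cite{BCC}). Choose $a\in(0,\pi)$ with $k_1\tanh a=-\tanh(\pi-a)$. Let $D_1$ coincide near the origin with the wedge $|\theta|<a$, in cylindrical coordinates $(r,\theta,z)$. Put
$$
\varphi(\theta)=\frac{\cosh\theta}{\cosh a}\quad(|\theta|\le a),\qquad
\varphi(\theta)=\frac{\cosh(\pi-|\theta|)}{\cosh(\pi-a)}\quad(a\le|\theta|\le\pi).
$$
The functions $w=r^i\varphi$ and $w^*=-ir^i\gamma_k\varphi'$ are bounded, and locally Lipschitz for $r>0$. They satisfy $\gamma_k\nabla w=\nabla^\perp w^*$, where $\nabla^\perp=(-\p_2,\p_1,0,\dots,0)$. Take non-zero cut-off functions $h(z)$ with small support ($h=1$ if $d=2$) and $\zeta\in C_c^\infty(1,2)$. Let $\zeta_n=\zeta(|\log r|/n)$ for $r<1$, and $u_n=h\zeta_nw$. Then $\|\nabla u_n\|^2\ge cn$, whereas $\gamma_k\nabla u_n-h\nabla^\perp(\zeta_nw^*)$ is bounded in $L^2$. The field $h\nabla^\perp(\zeta_nw^*)$ is divergence free with compact support, so $P$ annihilates it. Hence $A_k$ is not bounded below, and $k$ is not regular.

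From now on no $k_j$ is negative. By Carath\'eodory's theorem we may assume that $-1=t_1k_1+t_2k_2$, where $t_1,t_2>0$ and $k_1,k_2$ are linearly independent over $\R$. So $0$ is interior to the triangle with vertices $1,k_1,k_2$. We shall find a resonant layered medium, and then detach the layers from the boundary.

{\it Step 1: layers.} Fix small $\theta_3,\dots,\theta_M>0$. For $\tau$ in a small disk about $0\in\C$, the equations
$$
\sum_{j=0}^M\theta_j=1,\qquad \sum_{j=0}^M\theta_jk_j=\tau
$$
determine $\theta_0,\theta_1,\theta_2>0$ as real-affine functions of $\tau$. Divide $(0,1)$ into $M+1$ intervals of length $\theta_0/(M+1)$, alternating with intervals $I_j(\tau)$ of length $\theta_j$, $1\le j\le M$. Let $\gamma^\tau(t)=k_j$ on $I_j(\tau)$, and $\gamma^\tau(t)=1$ elsewhere.

Choose a smooth function $\omega(t)$ of modulus one and positive real part which equals $e^{-\frac i2\arg k_j}$ near $\overline{I_j(0)}$, where $|\arg k_j|<\pi$. For small $\tau$ we have
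\begin{equation}\label{omega}
\Re\omega\ge c,\qquad\Re(\omega\gamma^\tau)\ge c
\end{equation}
with $c>0$. For real $\xi$ let $\varphi=\varphi(t;\tau,\xi)$ solve
$$
(\gamma^\tau\varphi')'=\xi^2\gamma^\tau\varphi,\qquad\varphi(1)=1,\qquad\varphi'(1)=0,
$$
and put $\Phi(\tau,\xi)=\int_0^1\gamma^\tau\varphi\,dt$. Then $\varphi'(0)=-\xi^2\Phi$, the function $\Phi$ is real-analytic, and $\Phi(\tau,0)=\tau$. By the implicit function theorem the zeros of $\Phi$ near $(0,0)$ form a real-analytic curve $\tau(\xi)$, $|\xi|<\xi_0$, along which the real differential of $\Phi$ in $\tau$ is invertible. If $\Phi(0,\xi)=0$, then testing the equation with $\omega\bar\varphi$ and using \eqref{omega} gives $\xi^2\le C$. So $\Phi(0,\cdot)\not\equiv0$.

For $\mu>0$, $\mu\ne1$, the analytic function $\xi\mapsto\Phi(\tau(\xi),\mu\xi)$ is not identically zero. Otherwise $\tau(\mu\xi)=\tau(\xi)$ near $0$. Comparing Taylor coefficients would give $\tau\equiv0$, and hence $\Phi(0,\cdot)\equiv0$.

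Let $\Theta=(0,\pi)\times(0,1)^{d-2}$, and denote its Neumann eigenvalues by $\mu^2$, $\mu\ge0$. The eigenvalue $1$ is simple. Avoiding a countable set, we fix $\xi\in(0,\xi_0)$ such that, with $\tau_*=\tau(\xi)$,
\begin{equation}\label{generic}
\Phi(\tau_*,\mu\xi)\ne0\quad\mbox{for all eigenvalues }\mu^2\ne0,1 .
\end{equation}
Note that $\varphi(0;\tau_*,\xi)\ne0$, because $\varphi'(0;\tau_*,\xi)=0$.

{\it Step 2: invertibility on a hyperplane.} Let $\Omega=(0,1)\times\xi^{-1}\Theta$, with coordinates $(t,y)$. Let $\Theta_n$ be relatively compact boxes increasing to $\Theta_\infty=\xi^{-1}\Theta$. For $n\le\infty$ let $\gamma_{\tau,n}=k_j$ on $I_j(\tau)\times\Theta_n$, and $\gamma_{\tau,n}=1$ elsewhere. These functions are uniformly bounded and depend continuously in measure on $(\tau,n)$. On $V=H^1(\Omega)/\C$ put $a_{\tau,n}(u,v)=\la\gamma_{\tau,n}\nabla u,\nabla v\ra$. By \eqref{omega},
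\begin{equation}\label{garding}
\Re a_{\tau,n}(u,\bar\omega u)\ge\tfrac c2\|\nabla u\|^2-C\|u\|_{L^2}^2,\qquad u\in H^1(\Omega).
\end{equation}
Let $e(y)=\cos\xi y_1$ and $V_0=\{u\in V:\int u(0,y)e(y)\,dy=0\}$, so that $V=V_0\oplus\C e$.

Suppose that $u\in V_0$ and $a_{\tau_*,\infty}(u,\cdot)=0$ on $V_0$. Expand $u$ in the Neumann eigenfunctions of $\Theta_\infty$. Each coefficient is a multiple of $\varphi(\cdot\,;\tau_*,\mu\xi)$. For $\mu=0$ it is constant. For $\mu\ne0,1$ its derivative vanishes at $t=0$, so it is zero by \eqref{generic}. For $\mu=1$ it vanishes at $t=0$, so it is zero too. Thus $u=0$ in $V$.

We claim that the operators $V_0\to V_0^*$ defined by $a_{\tau,n}$ are uniformly bounded below for $\tau$ in a closed disk $\mathcal B$ about $\tau_*$ and $n_0\le n\le\infty$. If not, there are $\tau_i\to\tau_*$, $n_i\to\infty$ and $u_i\in V_0$, of mean zero, such that $\|\nabla u_i\|=1$ and $a_{\tau_i,n_i}(u_i,\cdot)\to0$ in $V_0^*$. By the preceding paragraph every weak limit of $u_i$ is zero. So $u_i\to0$ in $L^2(\Omega)$ and $a_{\tau_i,n_i}(u_i,e)\to0$. Then $a_{\tau_i,n_i}(u_i,\cdot)\to0$ in $V^*$, which contradicts \eqref{garding}.

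Since $a_{\tau,n}(u,v)=a_{\tau,n}(\bar v,\bar u)$ and $V_0$ is invariant under conjugation, the adjoints are bounded below as well. So these operators have uniformly bounded inverses. They are strongly continuous in $(\tau,n)$, and hence so are the inverses.

{\it Step 3: a degree argument.} Let $u_{\tau,n}$ be the unique element of $e+V_0$ with $a_{\tau,n}(u_{\tau,n},\cdot)=0$ on $V_0$, and put
$$
f_n(\tau)=a_{\tau,n}(u_{\tau,n},e).
$$
This function is continuous on the compact set $\mathcal B\times\{n_0,\dots,\infty\}$. So $f_n\to f_\infty$ uniformly on $\mathcal B$. After shrinking $\mathcal B$ we have $u_{\tau,\infty}=\varphi(t;\tau,\xi)e(y)/\varphi(0;\tau,\xi)$, and therefore
$$
f_\infty(\tau)=\|\nabla e\|_{L^2(\Theta_\infty)}^2\,\frac{\Phi(\tau,\xi)}{\varphi(0;\tau,\xi)} .
$$
Thus $\tau_*$ is a non-degenerate zero of $f_\infty$, and the winding number of $f_\infty$ along $\p\mathcal B$ is $\pm1$ if $\mathcal B$ is small. It follows that for a large finite $n$ the function $f_n$ vanishes at some $\tau\in\mathcal B$. Then $u_{\tau,n}$ is non-constant and $a_{\tau,n}(u_{\tau,n},\cdot)=0$ on all of $V$. The boxes $D_j=I_j(\tau)\times\Theta_n$ are separated, and the proof is complete. \qed

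\end{document}
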